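\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Common subtrees of random trees of different sizes]{The largest common subtree of two random trees of different sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the size of the largest common subtree of two independent critical Galton--Watson trees, with exponential offspring moments, conditioned to have $n$ and $N\gg n$ vertices. For polynomial $N$ it is of order $\sqrt n$, and the limit law changes exactly at the thresholds $N\asymp n^{3/2},n^{2},n^{5/2},\dots$. We identify the limits between and at the thresholds. For $\log n\ll\log N\ll n$ the size is asymptotic to a constant times $(n\log N/\log(n/\log N))^{1/2}$. This answers a question of Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir.
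\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper we determine the size of the largest common subtree of two independent conditioned Galton--Watson trees when one is much larger than the other. We begin with notation. A \emph{subtree} of a tree $t$ is a connected subgraph, and $|t|$ is the number of vertices of $t$. A \emph{leaf} is a vertex of degree at most one, and a \emph{branch vertex} is a vertex of degree at least three. We write $\ell_k(t)$ for the largest size of a subtree of $t$ with at most $k$ leaves. If $t$ is rooted, then $\Ht(t)$ is its height, $d(t)$ is the number of children of the root, and the \emph{fringe subtree} $t_v$ consists of $v$ and its descendants. The \emph{top} of a subtree is its vertex nearest to the root.

Let $\LCS(t,t')$ be the largest size of a tree which is isomorphic, as a graph, to a subtree of $t$ and to a subtree of $t'$. For rooted trees, $L(t,t')$ denotes the same maximum when both subtrees must contain the roots and the roots must correspond. The letter $C$ stands for finite constants that may change from line to line, and ``whp'' means with probability tending to one.

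Let $\mu,\mu'$ be offspring laws with mean one and variances $\sigma^2,\sigma'^2>0$, such that
\begin{equation}\label{expmom}
\sum_{d\ge0}e^{\alpha d}\bigl(\mu(d)+\mu'(d)\bigr)<\infty\quad\text{for some }\alpha>0.
\end{equation}
Let $\tau,\tau'$ be independent Galton--Watson plane trees with these laws, and let $\tau_n,\tau'_N$ be independent versions conditioned to have $n$ and $N$ vertices. Only sizes of positive probability are considered. Uniform labelled, plane and $d$-ary trees are all of this form. Let $\tau_*$ be the tree whose root has $d$ children with probability $(d+1)\mu(d+1)$, these children being the roots of independent copies of $\tau$. Define $\tau'_*$ from $\mu'$ in the same way, independently, and put
\[
c_*=E\,L(\tau_*,\tau'_*).
\]

Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir \cite{AABDK} proved that $n^{-1/2}\LCS(\tau_n,\tau'_n)$ converges in law to $c_*$ times the length of the longest Y-shaped subtree common to two independent Brownian trees. They need only a second moment for one offspring law and a moment of order above two for the other. They note that their proof extends to $N=\lfloor cn\rfloor$, and in Problem (iv) of their Section 6 they ask for the size of the largest common subtree when $n\ll N$. We know of no earlier answer. For dense random graphs of different sizes, the threshold for one to be an induced subgraph of the other was found by Chatterjee and Diaconis \cite{CD} and by Surya, Warnke and Zhu \cite{SWZ}. The appearance of large prescribed subtrees in a conditioned Galton--Watson tree was studied by Cai and Devroye \cite{CaD} and by Kortchemski and Vetter \cite{KV}.

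Our limits are functionals of the Brownian tree $\mathcal T$ coded by $(2/\sigma)\mathbf e$, where $\mathbf e$ is a standard Brownian excursion. By Aldous's theorem \cite{Al,LG}, the rescaled contour function of $\tau_n$ converges in law to $(2/\sigma)\mathbf e$. Let $\ell_k(\mathcal T)$ be the largest length of a subtree of $\mathcal T$ with at most $k$ leaves.

One more random variable is needed at the thresholds. Fix $k\ge4$. Since $\mathcal T$ is binary, a subtree with $k$ leaves has $k-2$ branch points. Its \emph{core} $K$ is the tree that they span, with these points marked. The core determines the $k$ components of $\mathcal T\setminus K$ that contain the leaves. Let $a_1,\dots,a_k$ be the heights of these components, measured from $K$, and let $\kappa$ be the length of $K$. Replace each of the $k$ components by a unit segment, and let $G$ be the group of permutations of these segments induced by isometries of the resulting tree. Put $\omega(dy)=y^{-2}dy$ and
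\begin{align*}
D_K(x)&=\Bigl\{y\in(0,\infty]^k:\ \kappa+\max_{\pi\in G}\sum_{i=1}^k a_i\wedge y_{\pi(i)}>x\Bigr\},\\
\omega_K&=\frac1{|G|}\Bigl(2\kappa\,\omega^{\otimes k}+\sum_{i=1}^k\omega^{\otimes(i-1)}\otimes\delta_\infty\otimes\omega^{\otimes(k-i)}\Bigr).
\end{align*}
Summing over the countably many cores, define
\begin{equation}\label{defI}
I_k(x)=\frac{2^{k-1}}{\sigma'^2}\sum_K\omega_K(D_K(x)),\qquad x>\ell_{k-1}(\mathcal T).
\end{equation}
If $y\in D_K(x)$, then all $a_i$ and $y_i$ exceed $x-\ell_{k-1}(\mathcal T)$. So the sum has finitely many non-zero terms, and $I_k$ is finite, non-increasing and right-continuous. It vanishes for $x\ge\ell_k(\mathcal T)$. For $\lambda>0$, let $W_{k,\lambda}$ take values in $[\ell_{k-1}(\mathcal T),\ell_k(\mathcal T)]$ with
\[
P(W_{k,\lambda}\le x\mid\mathcal T)=e^{-\lambda I_k(x)},\qquad x>\ell_{k-1}(\mathcal T).
\]

Our main result is the following.

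\begin{theorem}\label{main}
Assume \eqref{expmom}, and let $N=N(n)$ and $n\to\infty$.
\begin{itemize}
\item[\textbf{(a)}] If $n^{(k-1)/2}\ll N\ll n^{k/2}$ for an integer $k\ge3$, then
\[
n^{-1/2}\LCS(\tau_n,\tau'_N)\to c_*\,\ell_k(\mathcal T)\quad\text{in law}.
\]
\item[\textbf{(b)}] If $N\sim\lambda n^{(k-1)/2}$ for an integer $k\ge4$ and $\lambda\in(0,\infty)$, then
\[
n^{-1/2}\LCS(\tau_n,\tau'_N)\to c_*\,W_{k,\lambda}\quad\text{in law}.
\]
\item[\textbf{(c)}] If $\log n\ll\log N\ll n$, then
\[
\Bigl(\frac{\log(n/\log N)}{n\log N}\Bigr)^{1/2}\LCS(\tau_n,\tau'_N)\to\frac{4c_*}{\sigma}\quad\text{in probability}.
\]
\item[\textbf{(d)}] If $\liminf n^{-1}\log N>0$, then $n/\LCS(\tau_n,\tau'_N)$ is tight.
\end{itemize}
\end{theorem}

\begin{remark}
Every sequence with $N/n\to\infty$ has a subsequence covered by one of the four cases. Since $\ell_k(\mathcal T)<\ell_{k+1}(\mathcal T)$ a.s., the limit changes at each threshold. In case \textup{(d)} the common subtree contains a positive fraction of $\tau_n$, and we do not identify this fraction. Assumption \eqref{expmom} is stronger than that of \cite{AABDK}, and we do not treat heavier tails.
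\end{remark}

The analysis of \cite{AABDK} splits a common subtree into a skeleton and small bushes, which contribute $c_*$ per skeleton vertex. We keep this decomposition. For $N=n$ the skeleton is read off from the two scaling limits, and it has one macroscopic branch vertex because distances between such vertices do not repeat. For $N\gg n$ they do repeat, and these exact coincidences of integers cannot be seen in the scaling limit. We show that each additional branch of length $h$ costs a factor of order $h$ in $N$. Moreover, in case (c) the skeleton has an unbounded number of leaves, and polynomial error bounds for the bushes no longer suffice. We obtain exponential bounds by truncating the bushes and using a moment of order $3/2$.

Section~\ref{sec:main} reduces Theorem~\ref{main} to three propositions, which are proved in Sections~\ref{sec:few}, \ref{sec:bush} and \ref{sec:window}.

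\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$, and let $S_m=\xi_1+\dots+\xi_m$. We use the following known estimates (see \cite{KNS}, \cite{ADJ} and \cite{J1}):
\begin{gather}
P(\Ht(\tau)\ge h)\sim\frac2{\sigma^2h},\qquad E\Ht(\tau_n)^2\le Cn,\label{height}\\
P(|\tau|=n)=\frac{P(S_n=n-1)}n\asymp n^{-3/2},\qquad \sup_xP(S_m=x)\le\frac C{\sqrt{m+1}}.\label{size}
\end{gather}
We also use the cycle lemma \cite{J1}. Take a plane tree with $n$ vertices, one of them marked, and list the numbers of children in depth-first order, cyclically from the marked vertex. This is a bijection onto the sequences of $n$ non-negative integers with sum $n-1$. The first two lemmas are standard consequences of it (compare \cite{J2,CaD}), and they apply equally to $\tau'_N$.

A \emph{pattern} is a finite plane tree in which some childless vertices other than the root are declared open. The other vertices are closed. A tree \emph{matches} the pattern if it is obtained by replacing the open vertices with arbitrary trees.

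\begin{lemma}\label{pattern}
Suppose that a pattern has $m\le n$ closed vertices and that $\tau$ matches it with probability $p$. The expected number of fringe subtrees of $\tau_n$ that match it is at most $Cn^{3/2}(n-m+1)^{-1/2}p$. In particular, it is at most $Cnp$ if $m\le n/2$.
\end{lemma}

\begin{proof}
Let there be $z$ open vertices. Contract the closed vertices of an occurrence to one marked vertex with $z$ children. By the cycle lemma the expectation equals $p\,P(S_{n-m}=n-m-z)/P(|\tau|=n)$. Now apply \eqref{size}.
\end{proof}

Summing over patterns without open vertices gives, for every set $\mathcal A$ of trees and every $m\ge1$,
\begin{equation}\label{crude}
E\#\{v:(\tau_n)_v\in\mathcal A\}\le Cn^{3/2}P(\tau\in\mathcal A),\qquad
E\#\{v:|(\tau_n)_v|>m\}\le\frac{Cn}{\sqrt m}.
\end{equation}
Let $e_h(t)=\#\{v:\Ht(t_v)\ge h\}$ and $b_h(t)=\#\{v:\Ht(t_v)=h\}$. Then
\begin{equation}\label{eh}
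Ee_h(\tau_n)\le Cn/h,\qquad Eb_h(\tau_n)\le Cn/h^2,\qquad n,h\ge1.
\end{equation}
Indeed, fringe subtrees of size at most $n/2$ contribute at most $Cn/h$ to $Ee_h$, by Lemma~\ref{pattern}. The roots of the larger ones lie on one path from the root, so they contribute at most $2E\Ht(\tau_n)^2/h$. A vertex counted in $b_h$ has a child counted in $b_{h-1}$. Hence $b_h$ is non-increasing in $h$, and $b_h\le2e_{\lceil h/2\rceil}/h$.

\begin{lemma}\label{fringe}
Let $\mathcal A$ be a set of trees of size at most $n/8$, and let $X(t)$ be the number of fringe subtrees of $t$ in $\mathcal A$. Put $p=P(\tau\in\mathcal A)$ and $w=E[X(\tau);\tau\in\mathcal A]$. Then
\[
P(|X(\tau_n)-np|\ge\varepsilon np)\le\frac{Cw}{\varepsilon^2np^2}.
\]
\end{lemma}

\begin{proof}
Let $A_i$ be the event that $\xi_i,\xi_{i+1},\dots$ begins with the depth-first code of a tree in $\mathcal A$. Two such codes are either disjoint or nested. So $Z_m=\sum_{i\le m}1_{A_i}$ satisfies $EZ_m^2\le m^2p^2+2mw$, and its variance is at most $2mw$. For $m\le\lceil n/2\rceil$, it depends on at most $3n/4$ of the $\xi_i$. By \eqref{size}, conditioning on $S_n=n-1$ increases the probability of any event for these variables by at most a constant factor. Apply Chebyshev's inequality to each half of the cyclic sequence.
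\end{proof}

From now on, for $k=k(n)$, we write
\[
r=\sqrt{n/k},\qquad\Lambda=\sqrt{kn}=kr.
\]
These are the orders of a typical branch length and of the total size of the best subtree of $\tau_n$ with $k$ leaves. The next proof uses leaf erasure, as in Neveu \cite{Ne}.

\begin{lemma}\label{length}
For $k\le n$ we have $E\ell_k(\tau_n)\le C\Lambda$. If $k$ is fixed, then $n^{-1/2}\ell_k(\tau_n)\to\ell_k(\mathcal T)$, jointly with the contour function. If $k\to\infty$ and $k=o(n)$, then $\ell_k(\tau_n)/\Lambda\to2\sqrt2/\sigma$ in probability.
\end{lemma}

\begin{proof}
Let $F$ be a subtree of $t$ with at most $k$ leaves. A vertex $v\in F$ with $\Ht(t_v)<h$ lies at distance less than $h$ above a leaf of $F$. There are at most $kh$ such vertices, so
\begin{equation}\label{lenup}
\ell_k(t)\le e_h(t)+kh.
\end{equation}
Taking $h=\lfloor r\rfloor$ gives the first claim. The length spanned by $k$ points listed in contour order is half the sum of the distances between cyclically consecutive points. Its maximum is therefore a continuous functional of the contour function, and the second claim follows.

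Now let $k\to\infty$, $k=o(n)$ and $h=\lfloor xr\rfloor$ with $x>0$ fixed. Apply Lemma~\ref{fringe} to $\mathcal A=\{t:\Ht(t)\ge h,\ |t|\le Ah^2\}$ with $A$ large. By \eqref{size} and \eqref{eh},
\[
0\le P(\Ht(\tau)\ge h)-p\le\frac C{h\sqrt A},\qquad w\le C\sum_{m\le Ah^2}m^{-3/2}\frac mh\le C\sqrt A.
\]
Thus $w/(np^2)=O(1/k)$. By \eqref{crude}, the expected number of fringe subtrees of size above $Ah^2$ is at most $Cn/(h\sqrt A)$. Letting $A\to\infty$ gives $e_h(\tau_n)\sim2n/(\sigma^2h)$ in probability. This holds for every $x$, and $b_h=e_h-e_{h+1}$ is monotone, so also $b_h(\tau_n)\sim2n/(\sigma^2h^2)$.

The upper bound follows from \eqref{lenup} with $x=\sqrt2/\sigma$. For the lower bound, take the vertices counted in $e_h$, and add a path of $h$ vertices below each vertex counted in $b_h$. This subtree has at most $b_h+1$ leaves, which is less than $k$ whp if $x>\sqrt2/\sigma$. Its size is $e_h+hb_h\sim4\Lambda/(\sigma^2x)$. Let $x\downarrow\sqrt2/\sigma$.
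\end{proof}

Let $M_j$ be the largest size of a common subtree of $\tau_n$ and $\tau'_N$ with at most $j$ leaves. We say that (H) holds if $N/n\to\infty$, $3\le k=o(n)$, and one of the following is true:
\begin{itemize}
\item[(H1)] $k$ is constant and $N=o(n^{k/2})$;
\item[(H2)] $k\to\infty$ and $\log N\sim k\log r$.
\end{itemize}
Note that $r\to\infty$ and $n=kr^2\le(2r)^{k-1}$ whenever $3\le k=o(n)$. Under (H) we have $n\le N\le r^{k+o(k)}$, and under (H2) we have $n=r^{o(k)}$.

The theorem rests on three propositions, whose proofs are postponed.

\begin{proposition}\label{few}
\textbf{(a)} Let $3\le k=o(n)$, and suppose that $N/(Br)^{k-1}\to\infty$ for every constant $B$. Then $M_k=\ell_k(\tau_n)+o_P(\Lambda)$.

\textbf{(b)} Assume \textup{(H)}, let $0<\varepsilon<1$, and put $k_\varepsilon=\lfloor(1+\varepsilon)k\rfloor$. Then whp $M_{5k}\le M_{k_\varepsilon}+5\varepsilon\Lambda$.
\end{proposition}

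\begin{proposition}\label{bush}
Under \textup{(H)}, $\LCS(\tau_n,\tau'_N)=c_*M_{5k}+o_P(\Lambda)$.
\end{proposition}

\begin{proposition}\label{window}
If $k\ge4$ is fixed and $N\sim\lambda n^{(k-1)/2}$, then $n^{-1/2}M_k\to W_{k,\lambda}$ in law.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (a) and (b), (H1) holds and $k_\varepsilon=k$ for small $\varepsilon$. Propositions \ref{few}(b) and \ref{bush} give $\LCS(\tau_n,\tau'_N)=c_*M_k+o_P(\sqrt n)$. Part (a) now follows from Proposition~\ref{few}(a) and Lemma~\ref{length}, and part (b) from Proposition~\ref{window}.

For (c), take $k=\lfloor2\log N/\log(n/\log N)\rfloor$. Then $k\to\infty$, $k=o(n)$ and $\log r\sim\frac12\log(n/\log N)$, so (H2) holds. Proposition~\ref{few}(a) applies to $\lfloor(1-\varepsilon)k\rfloor$. Therefore, whp,
\[
\ell_{\lfloor(1-\varepsilon)k\rfloor}(\tau_n)-\varepsilon\Lambda\le M_{5k}\le\ell_{k_\varepsilon}(\tau_n)+5\varepsilon\Lambda.
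\]
By Lemma~\ref{length}, $M_{5k}/\Lambda\to2\sqrt2/\sigma$ in probability, and Proposition~\ref{bush} gives (c).

In case (d), Proposition~\ref{few}(a) applies to every sequence $k\to\infty$ with $k=o(n)$, because $k\log(Br)=o(n)$. So $\LCS(\tau_n,\tau'_N)\ge\sqrt{kn}/\sigma$ whp. Since $k/n$ may tend to zero arbitrarily slowly, this is the asserted tightness.
\end{proof}

\section{Common subtrees with few leaves --- proof of Proposition \ref{few}}\label{sec:few}

We first show that a binary tree with $j$ childless vertices and $O(jh)$ vertices in all appears in $\tau'_N$ once $N$ is much larger than $(Ch)^j$.

\begin{lemma}\label{embed}
For every $B$ there is $C_B$ with the following property. Let $F$ be a rooted tree with $j\ge2$ childless vertices, in which every vertex has at most two children. Suppose that $|F|\le Bjh$ and that the first vertex with two children has depth at least $h$. If $h\ge C_B$ and $N\ge C_Bjh^2$, then
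\[
P(\tau'_N\text{ has no subtree isomorphic to }F)\le(C_Bh)^j/N.
\]
\end{lemma}

\begin{proof}
Fix a plane order on $F$. Let $\mathcal A_0$ be the set of plane trees obtained as follows. At each vertex of $F$ that has children, insert any number of further children whose fringe subtrees have height less than $h$. Replace each childless vertex of $F$ by a tree with height in $[h,2h)$. The copy of $F$ can be recovered from the result: the children in $F$ of a vertex of the first kind are exactly its children with fringe height at least $h$.

Let $f$ be the generating function of $\mu'$ and $q=P(\Ht(\tau')\ge h)$. As the representation is unique,
\[
P(\tau'\in\mathcal A_0)\ge f'(1-q)^{|F|}\Bigl(\frac{f''(1-q)}2\Bigr)^{j-1}P(h\le\Ht(\tau')<2h)^j\ge(C_Bh)^{-j}.
\]
Here we used $f'(1-q)\ge1-\sigma'^2q$, $f''(1-q)\to\sigma'^2$ and \eqref{height}.

Given $\tau'\in\mathcal A_0$, the expected number of children inserted at any vertex is bounded. Each generation of $\tau'$ has mean size one, so $E[|\tau'|;\Ht(\tau')<x]\le x$ for integers $x$. Hence each inserted tree has conditional mean size at most $Ch$, and each of the $j$ terminal trees at most $Ch^2$. It follows that $E[|\tau'|\mid\tau'\in\mathcal A_0]\le C(B+1)jh^2$. By Markov's inequality, the set $\mathcal A$ of trees in $\mathcal A_0$ of size at most $N/8$ has probability $p\ge\frac12P(\tau'\in\mathcal A_0)$.

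Suppose that both $t$ and $t_v$ belong to $\mathcal A_0$. All trees in $\mathcal A_0$ have height in $[\Ht(F)+h,\Ht(F)+2h)$. So $v$ has depth less than $h$ and lies on the initial path of $F$. The first vertex having two children of fringe height at least $h$ is at the same depth in every tree of $\mathcal A_0$, so $v$ is the root. Thus $w=p$ in Lemma~\ref{fringe}, and the probability that $\tau'_N$ has no fringe subtree in $\mathcal A$ is at most $C/(Np)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}(a)]
The law $\mu'$ may forbid large degrees, so we first pass to a binary subtree of $\tau_n$. Rank siblings by the sizes of their fringe subtrees, breaking ties by the plane order. Call a vertex \emph{minor} if two siblings rank above it. Deleting the minor vertices and their descendants leaves a subtree $\beta$ of maximal degree at most three, the $2$-heavy tree of \cite{DHS}.

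The event $|t|\ge l$ is a disjoint union of patterns in which the first $l$ vertices in depth-first order are closed. By Lemma~\ref{pattern}, the expected number of triples of siblings whose fringe subtrees all have at least $\lfloor n/8\rfloor$ vertices is $O(n\cdot n^{-3/2})$. So whp every minor vertex has a fringe subtree of size at most $n/8$. Put $g=\lfloor r^{4/5}\rfloor$. The same lemma and \eqref{eh} bound the expected sum of $e_g((\tau_n)_u)$ over such minor vertices $u$ by
\[
Cn\sum_dd^3\mu(d)\sum_{l>g}P(|\tau|=l)\,P(|\tau|\ge l)^2\,\frac lg\le Cng^{-3/2}\le Ckr^{4/5}.
\]
Let $F_0$ attain $\ell_k(\tau_n)$. At most $kg$ of its vertices have fringe height less than $g$. Hence $F_1=F_0\cap\beta$ is a subtree with at most $k$ leaves, and $|F_1|=\ell_k(\tau_n)-O_P(kr^{4/5})$.

Add $O(k)$ new vertices to $F_1$ so that it has exactly $k$ leaves and maximal degree three. Prolong one leaf by a path of $h=\lfloor r\rfloor$ vertices, and root the tree at the end of this path. The resulting tree $F$ has $k-1$ childless vertices, is independent of $\tau'_N$, and satisfies $|F|=O_P(kh)$ by Lemma~\ref{length}. Also $N/(kh^2)\ge N/(2r)^{k-1}\to\infty$. By Lemma~\ref{embed}, $\tau'_N$ contains $F$, and therefore $F_1$, whp.
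\end{proof}

For the converse we count embeddings. Let $F$ be a rooted plane tree in which $v$ has $j_v$ children. An \emph{embedding} $\phi$ of $F$ in a rooted tree is an injection that preserves the root and the parent relation. The \emph{bush} $B_v$ consists of $\phi(v)$ and the fringe subtrees of those children of $\phi(v)$ that are not in $\phi(F)$. Let $\nu_j$ be the measure on trees under which the root has $d$ children with weight $\binom{d+j}j\mu(d+j)$, the children being the roots of independent copies of $\tau$. Then $\nu_0$ and $\nu_1$ are the laws of $\tau$ and $\tau_*$. For embeddings in $\tau$ and functions $f_v\ge0$, the branching property gives
\begin{equation}\label{many}
E\sum_\phi\prod_{v\in F}f_v(B_v)=\prod_{v\in F}j_v!\int f_v\,d\nu_{j_v}.
\end{equation}
The factorials are omitted if only order-preserving embeddings are counted. Since $\binom mj\le(2/\alpha)^je^{\alpha m/2}$, assumption \eqref{expmom} yields
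\begin{equation}\label{nuj}
\int e^{\alpha d(B)/2}\,\nu_j(dB)\le C^{j+1}.
\end{equation}
The measures $\nu'_j$ are defined from $\mu'$ and have the same properties.

Assume (H) for the rest of this section. Let $\Pi(F)$ be the product of $\deg(v)!$ over the branch vertices of $F$. If $F$ has $i$ leaves, the degrees of its branch vertices add up to at most $3i$. By Lemma~\ref{pattern} and \eqref{expmom}, the sum of $\deg(v)^2$ over the vertices of $\tau_n$ of degree above $\log^2r$ has expectation at most $Cne^{-(\alpha/2)\log^2r}=o(k)$. As $d!\le e^{d^2}$, whp
\begin{equation}\label{Pi}
\Pi(F)\le e^k(\log r)^{30k}=r^{o(k)}
\end{equation}
for all subtrees $F$ of $\tau_n$ with at most $5k$ leaves.

Put $H_0=\lfloor(nN)^{1/4}\rfloor$, so that $\diam(\tau_n)\le H_0$ whp. Let $\mathcal G$ be the event that every fringe subtree of $\tau'_N$ has at most $N/2$ vertices in its generations $0,\dots,H_0$. If $\mathcal G$ fails, two uniform vertices of $\tau'_N$ are within distance $2H_0=o(\sqrt N)$ with conditional probability at least $1/4$. Their distance divided by $\sqrt N$ has a strictly positive limit in law \cite{Al}, so $\mathcal G$ holds whp. If membership in $\mathcal A$ depends only on generations $0,\dots,H_0$, then Lemma~\ref{pattern} gives
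\begin{equation}\label{local}
P(\mathcal G,\ \tau'_N\text{ has a fringe subtree in }\mathcal A)\le CN\,P(\tau'\in\mathcal A).
\end{equation}

Consider a tree with $j\ge3$ leaves. Its \emph{core} is the subtree spanned by its branch vertices. Removing the core leaves $j$ paths, called \emph{legs}. We call the tree a \emph{$(j,h)$-frame} if every leg has more than $h$ vertices. Its \emph{type} is the isomorphism class of the tree formed by the core and the first vertex of each leg.

\begin{lemma}\label{frames}
Assume \textup{(H)} and let $0<\varepsilon<1$. Whp, no common subtree of $\tau_n$ and $\tau'_N$ is a $(k_\varepsilon+1,\lfloor\varepsilon r\rfloor)$-frame or a $(4k,\lfloor r^{9/10}\rfloor)$-frame.
\end{lemma}

\begin{proof}
Condition on $\tau_n$, with $\diam(\tau_n)\le H_0$. When a frame lies in a rooted tree, each leg starts at a child of a core vertex and goes downward, with at most one exception. The exceptional leg starts at the parent of the top of the core.

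Take a $(j,h)$-frame in $\tau_n$. For each downward leg, choose a vertex counted in $b_h(\tau_n)$ in the fringe subtree of its first vertex. For an upward leg, choose the root. The $j$ chosen vertices span a tree of the same type. So the $(j,h)$-frames of $\tau_n$ have at most $\binom{b_h(\tau_n)+1}j$ types.

Fix one of these types, represented by a frame $F$ with core $K$, and look for it in $\tau'_N$. If all legs go downward, there are $|K|$ choices for the top of the core, and $j$ vertices must have fringe height at least $h$. Otherwise there are at most $j$ choices, and $j-1$ vertices must have this property. These conditions involve at most $H_0$ generations below the top. By \eqref{many}, \eqref{nuj} and \eqref{local}, the probability that $\mathcal G$ holds and the type occurs is at most
\[
CN\,\Pi(F)\,(|K|+jh)\,(C/h)^j.
\]
Here $|K|+jh\le\ell_j(\tau_n)$. Let $\Pi_j$ be the maximum of $\Pi$ over subtrees of $\tau_n$ with $j$ leaves. The probability that $\mathcal G$ holds and there is a common $(j,h)$-frame is then at most
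\begin{equation}\label{framebound}
N\,\ell_j(\tau_n)\,\Pi_j\,\Bigl(\frac{C(b_h(\tau_n)+1)}{jh}\Bigr)^j.
\end{equation}

Let $j=k_\varepsilon+1$ and $h=\lfloor\varepsilon r\rfloor$, so that $b_h(\tau_n)=O_P(k)$ by \eqref{eh}. Under (H1), $\Pi_j$ is bounded, $\ell_j(\tau_n)=O_P(\sqrt n)$ and $j\ge k+1$. Hence \eqref{framebound} is $O_P(Nn^{-k/2})$. Under (H2), by \eqref{Pi} and $n=r^{o(k)}$, it is at most $r^{-\varepsilon k+o(k)}$ whp.

Let $j=4k$ and $h=\lfloor r^{9/10}\rfloor$. Then $b_h(\tau_n)=O_P(kr^{1/5})$ and $Nn\le r^{2k+o(k)}$. So whp \eqref{framebound} is at most $r^{2k-14k/5+o(k)}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}(b)]
Start from a common subtree attaining $M_{5k}$. As long as it has at least three leaves and a leg with at most $\lfloor\varepsilon r\rfloor$ vertices, delete that leg. This removes at most $5\varepsilon\Lambda$ vertices. If more than $k_\varepsilon$ leaves remain, we can delete further legs until exactly $k_\varepsilon+1$ are left. The remaining legs can only become longer, so we obtain a frame excluded by Lemma~\ref{frames}.
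\end{proof}

\section{Proof of Proposition \ref{bush}: truncation of the bushes}\label{sec:bush}

For rooted trees $B,B'$ and $m\ge2$, put
\[
Y_m(B,B')=\min\{L(B,B'),\,1+m\,d(B)\}.
\]
This bounds the size of any common rooted subtree in which each child of the root has a fringe subtree of size at most $m$. Let $L_h(B,B')$ be the largest size of a common rooted subtree of height less than $h$. The next lemma and the squaring argument behind it are essentially from \cite{AABDK}. Under \eqref{expmom} the proof is short, so we include it.

\begin{lemma}\label{twig}
For every $\gamma>1$, $P(L_h(\tau,\tau')>h^\gamma)$ decays faster than any power of $h$. Moreover, $E\,L(\tau_*,\tau'_*)^{3/2}<\infty$.
\end{lemma}

\begin{proof}
By \eqref{size}, $P(L(\tau,\tau')>x)\le P(|\tau|>x)P(|\tau'|>x)\le C/x$. Also
\begin{equation}\label{children}
L(B,B')\le1+\sum_{u,u'}L(B_u,B'_{u'}),
\end{equation}
where $u,u'$ run over the children of the two roots. Let $(B,B')$ have the law of $(\tau,\tau')$ or of $(\tau_*,\tau'_*)$. Given the root degrees $d,d'$, the mean of $Y_m$ is therefore at most $1+Cdd'\log(2+md)$. With $s=\alpha/(2m)$ we have $e^{sY_m}\le Ce^{\alpha d/2}$, and so
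\begin{equation}\label{logm}
Ee^{sY_m}\le1+sE[Y_me^{sY_m}]\le1+Cs\log m.
\end{equation}

Fix $\eta>0$ and put $q_i=P(L_h(\tau,\tau')>h^{1+i\eta})$, so that $hq_1\le Ch^{-\eta}$. Let $m=h^{1+i\eta}$, and let $T$ be a common rooted subtree of height less than $h$ with $|T|>mh^\eta$. Consider $F=\{v\in T:|T_v|>m\}$.

Suppose that some vertex has two children in $F$. Then $\tau$ and $\tau'$ contain vertices of the same depth, less than $h$, below which two disjoint pairs of fringe subtrees satisfy $L_h>m$. By \eqref{many} this has probability at most $Chq_i^2$. Otherwise $F$ is a path from the root with at most $h$ vertices, and $|T|\le\sum_{v\in F}Y_m(B_v,B'_v)$, where $B_v,B'_v$ are the bushes of $F$. By \eqref{many}, \eqref{logm} and Markov's inequality, this has probability at most $h\exp(-smh^\eta+Csh\log m)$. Since $sh\log m\to0$,
\[
hq_{i+1}\le C(hq_i)^2+Ch^2e^{-\alpha h^\eta/2}.
\]
By induction, $hq_i=O(h^{-2^{i-1}\eta})$. Taking $\eta=(\gamma-1)/i$ with $i$ large proves the first claim.

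It follows that
\[
P(L(\tau,\tau')>h^\gamma)\le P(\Ht(\tau)\ge h)P(\Ht(\tau')\ge h)+P(L_h(\tau,\tau')>h^\gamma)=O(h^{-2}).
\]
With $\gamma<4/3$ this gives $E\,L(\tau,\tau')^{3/2}<\infty$. The second claim follows from \eqref{children} and Minkowski's inequality, applied given the root degrees.
\end{proof}

Assume (H). Let $F$ be a common subtree, with specified copies in $\tau_n$ and $\tau'_N$, and let $\rho,\rho'\in F$ be the tops of these copies. We root $F$ at $\rho$ and give it the plane order of $\tau_n$. Each $v\in F$ has a bush $B_v$ in $\tau_n$ and a bush $B'_v$ in $\tau'_N$. Call $v$ \emph{regular} if $v\notin\{\rho,\rho'\}$ and $\deg v\le2$.

Fix a large $A$. Let $\mathcal F$ be the set of pairs $(F,\rho')$ such that $F$ has at most $5k$ leaves and at most $A\Lambda$ vertices, and satisfies \eqref{Pi}. By Lemma~\ref{length}, outside an event of probability $C/A+o(1)$, every common subtree with at most $5k$ leaves belongs to $\mathcal F$.

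\begin{lemma}\label{union}
Let $\mathcal F_0\subset\mathcal F$. For each $(F,\rho')\in\mathcal F_0$ and $v\in F$, let $f_v$ be a function with $0\le f_v(B,B')\le2e^{\alpha d(B)/2}$. For regular $v$, let $\bar f_v$ be the mean of $f_v(\tau,\tau')$ if $v$ is a leaf, and of $f_v(\tau_*,\tau'_*)$ otherwise. For large $n$ and all $z>0$, the probability that some common subtree in $\mathcal F_0$ satisfies $\prod_vf_v(B_v,B'_v)\ge z$ is at most
\[
z^{-1}r^{Ck}\max_{\mathcal F_0}\prod_{v\text{ regular}}\bar f_v.
\]
\end{lemma}

\begin{proof}
Apply \eqref{crude} to the fringe subtrees at the two tops. At the cost of a factor $C(nN)^{3/2}\le r^{Ck}$, it suffices to bound the probability of the corresponding event for $\tau,\tau'$, with $\rho,\rho'$ sent to the two roots.

There are at most $\binom li\binom l{i-1}$ plane trees with $l$ vertices of which $i$ are childless. Here $i\le5k$ and $l\le Akr$, so $|\mathcal F|\le r^{Ck}$.

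Fix $(F,\rho')$, and let $j_v,j'_v$ be the numbers of children of $v$ when $F$ is rooted at $\rho$ and at $\rho'$. Sum $\prod_vf_v$ over order-preserving embeddings in $\tau$ and all embeddings in $\tau'$. By \eqref{many} the mean of this sum is
\[
\prod_{v\in F}j'_v!\iint f_v\,d\nu_{j_v}\,d\nu'_{j'_v}.
\]
A regular vertex has $j_v=j'_v\le1$ and contributes $\bar f_v$. The other vertices have total degree at most $15k+4$. By \eqref{nuj} and \eqref{Pi} they contribute at most $C^k\Pi(F)=r^{o(k)}$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bush}]
Put
\[
h=\lfloor r^{9/10}\rfloor,\qquad m=r^{19/20},\qquad s=r^{-39/40}.
\]
We first prove a law of large numbers for all skeletons simultaneously. Let $Y=Y_m(\tau_*,\tau'_*)$. Then $EY\to c_*$ by monotone convergence. Since $sm\to0$, H\"older's inequality, Lemma~\ref{twig} and \eqref{expmom} give
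\[
E|e^{\pm sY}-1\mp sY|\le sE[Y(e^{sY}-1)]\le s\,\|L(\tau_*,\tau'_*)\|_{3/2}\,\|e^{s+sm\,d(\tau_*)}-1\|_3=o(s).
\]
So $Ee^{\pm s(Y-c_*)}\le e^{o(s)}$. Apply Lemma~\ref{union} with $f_v=e^{\pm s(Y_m-c_*)}$ and $z=e^{\varepsilon s\Lambda}$. The regular leaves contribute at most $C^k$. The resulting bound is $r^{Ck}\exp(-(\varepsilon-o(1))s\Lambda)$, which tends to zero because $s\Lambda=kr^{1/40}$. Thus, whp, every common subtree in $\mathcal F$ satisfies
\begin{equation}\label{lln}
\Bigl|\sum_{v\in F}Y_m(B_v,B'_v)-c_*|F|\Bigr|\le\varepsilon\Lambda.
\end{equation}

Next let $\mathcal F_0$ consist of the pairs with exactly $k$ regular leaves. Take $f_v=1\{L_h>m\}$ at these leaves and $f_v=1$ elsewhere. Since $m\ge h^{19/18}$, Lemma~\ref{twig} shows that $r^{Ck}P(L_h(\tau,\tau')>m)^k\to0$. So, whp,
\begin{equation}\label{notwig}
\text{no common subtree in $\mathcal F_0$ has $L_h(B_v,B'_v)>m$ at all its regular leaves.}
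\end{equation}

We now work on the event where \eqref{lln}, \eqref{notwig} and the conclusion of Lemma~\ref{frames} hold, and where all common subtrees with at most $5k$ leaves belong to $\mathcal F$. Let $F$ attain $M_{5k}$, and attach at each $v\in F$ a largest common rooted subtree of $B_v$ and $B'_v$. By \eqref{lln},
\[
\LCS(\tau_n,\tau'_N)\ge c_*M_{5k}-\varepsilon\Lambda.
\]

Conversely, let $T$ be any common subtree, with tops $\rho,\rho'$, and root it at $\rho$. Let $F$ be the union of $\{v\in T:|T_v|>m\}$ and the path from $\rho$ to $\rho'$. Every component of $T\setminus F$ has at most $m$ vertices. Since $F$ contains both tops, each component lies below its point of attachment in both trees. Hence
\begin{equation}\label{split}
|T|\le\sum_{v\in F}Y_m(B_v,B'_v).
\end{equation}

It remains to count the leaves of $F$. If $v$ is a regular leaf, then $|T_v|>m$ and $T_v$ contains neither top. These trees $T_v$ are disjoint. Fewer than $4k$ of them have height at least $h$, since otherwise $T$ would contain a $(4k,h)$-frame. Fewer than $k$ of them have height less than $h$, since otherwise $k$ such leaves, together with $\rho$ and $\rho'$, would span a tree contradicting \eqref{notwig}. So $F$ has at most $5k$ leaves. Now \eqref{lln} and \eqref{split} give $|T|\le c_*M_{5k}+\varepsilon\Lambda$. Let $A\to\infty$ and $\varepsilon\downarrow0$.
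\end{proof}

\section{Proof of Proposition \ref{window}: Poisson approximation at the thresholds}\label{sec:window}

Fix $k\ge4$ and let $N\sim\lambda n^{(k-1)/2}$. By Skorokhod's theorem we may assume that the rescaled contour functions of $\tau_n$ converge a.s. We condition on $(\tau_n)$ and $\mathcal T$, and constants may depend on them. Fix a continuity point $x>\ell_{k-1}(\mathcal T)$ of $I_k$. Our aim is to show that, conditionally,
\begin{equation}\label{aim}
P(M_k\le x\sqrt n)\to e^{-\lambda I_k(x)}.
\end{equation}

Choose $0<\varepsilon<(x-\ell_{k-1}(\mathcal T))/2$ different from the heights of all components obtained by removing a branch point of $\mathcal T$. For large $n$, a subtree of $\tau_n$ with at most $k$ leaves and more than $x\sqrt n$ vertices has exactly $k$ leaves, and its legs are longer than $2\varepsilon\sqrt n$.

Only finitely many points of $\mathcal T$ separate three components of height above $\varepsilon$. Their mutual distances are a.s. all different, because the subtree spanned by finitely many uniform points has edge lengths with a joint density \cite{Al}. For large $n$ these points correspond one-to-one to the vertices of $\tau_n$ that separate three components of height above $\varepsilon\sqrt n$, and the rescaled distances and heights converge. Indeed, each such point is the median of three leaves, and so is a limit of medians in $\tau_n$. Two such vertices cannot merge in the limit, and none can have a fourth such component, since $\mathcal T$ is binary.

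We thus have a finite list of cores $K_n$ in $\tau_n$, one for each core $K$ in \eqref{defI} with all $a_i>\varepsilon$. Let $a_{n,i}$ be the largest possible number of vertices of the $i$th leg. Then $|K_n|/\sqrt n\to\kappa$ and $a_{n,i}/\sqrt n\to a_i$. Let $K_n^+$ be $K_n$ together with the first vertex of each leg. Since the distances are distinct, for large $n$ the trees $K_n^+$ are pairwise non-isomorphic and have automorphism groups $G$.

Let $t$ be a rooted tree, and attach an infinite path above its root. Consider an isomorphism from some $K_n^+$ onto a subtree of this extended tree. We call its image a \emph{copy}. Let $y_i$ be the largest number of vertices of a path that starts at the image of the $i$th leg vertex and moves away from the core. For an upward leg, $y_i=\infty$. The copy is \emph{successful} if
\[
|K_n|+\max_{\pi\in G}\sum_ia_{n,i}\wedge y_{\pi(i)}>x\sqrt n.
\]
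This does not depend on the isomorphism, and it forces $y_i>2\varepsilon\sqrt n$ for all $i$.

Let $g$ be either $0$ or $\diam(\tau_n)$. Let $Z(t)$ count the successful copies whose core has its top at depth $g$, and call $t$ \emph{good} if $Z(t)\ge1$. If $M_k>x\sqrt n$, then $\tau'_N$ has a good fringe subtree for $g=0$. If it has a good fringe subtree for $g=\diam(\tau_n)$, then there is room for the upward leg, and $M_k>x\sqrt n$. So \eqref{aim} will follow if, for both choices of $g$,
\begin{equation}\label{aim2}
P(\tau'_N\text{ has no good fringe subtree})\to e^{-\lambda I_k(x)}.
\end{equation}
Put $H=\lfloor\sqrt n\log n\rfloor$, and call $t$ \emph{small} if $\Ht(t)\le H$ and $|t|\le H^2$.

\begin{lemma}\label{first}
We have $N\,EZ(\tau')\to\lambda I_k(x)$ and $N\,E[Z(\tau');\tau'\text{ is not small}]\to0$.
\end{lemma}

\begin{proof}
We count isomorphisms by \eqref{many} and divide by $|G|$. A vertex with one child contributes $1$, and a vertex with two children contributes $\sigma'^2$. For a downward leg, $\sqrt n$ times the law of $y_i/\sqrt n$ converges weakly on $[\varepsilon,\infty]$ to $2\sigma'^{-2}\omega$, by \eqref{height}. There are three possibilities for the top of the core.

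If it has degree two in $K_n^+$, there are $(\kappa+o(1))\sqrt n$ choices for it, $k-1$ vertices have two children, and $k$ legs go downward. After multiplication by $N$, the limiting measure for $y/\sqrt n$ is $\lambda2^k\sigma'^{-2}\kappa\,\omega^{\otimes k}$.

If the $i$th leg goes upward, then $k-2$ vertices have two children and $k-1$ legs go downward. The limiting measure is $\lambda2^{k-1}\sigma'^{-2}\,\omega^{\otimes(i-1)}\otimes\delta_\infty\otimes\omega^{\otimes(k-i)}$.

If the top has three children, the contribution is $O(Nn^{-k/2})=o(1)$.

Since $I_k$ is continuous at $x$, the limiting measures give no mass to the case of equality in the definition of $D_K(x)$. This proves the first claim.

For the second, fix the core and the position of its top. Restrict the measure given by \eqref{many} to downward leg vertices of fringe height at least $\varepsilon\sqrt n$, and normalize it. The tree then consists of $O(\sqrt n)$ fixed vertices, $O_P(\sqrt n)$ independent copies of $\tau'$, and at most $k$ copies conditioned on height at least $\varepsilon\sqrt n$. By \eqref{height} and \eqref{size}, its height is $O_P(\sqrt n)$ and its size is $O_P(n)$, uniformly in the choices made. So it is small whp. The total mass before normalization, summed over the choices, is $O(1/N)$.
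\end{proof}

\begin{lemma}\label{second}
Let $Z_2(t)$ count the ordered pairs of distinct successful copies in $t$ such that the first is counted in $Z(t)$. Then $N\,E[Z_2(\tau');\tau'\text{ is small}]\to0$.
\end{lemma}

\begin{proof}
Let $U$ be the subtree spanned by the root and the downward leg vertices of both copies. It contains both cores. It has $b\le2k$ childless vertices, each of fringe height at least $\varepsilon\sqrt n$. Call a vertex with at least two children in $U$ a \emph{fork}. There are at most $b-1$ forks. Every branch vertex of either copy is a fork, and so is the top of each core. Hence each $U$ arises from a bounded number of pairs, and by \eqref{many} each isomorphism class of $U$ contributes $O(n^{-b/2})$.

Every childless vertex of $U$ is a child of a fork. So $U$ is determined by one of boundedly many shapes and, for each fork, its distance to the preceding fork or to the root. These lengths are integers in $[0,H]$. The first copy prescribes $k-2$ sums of lengths: the $k-3$ distances between its neighbouring branch vertices, and the depth $g$ of the top of its core. These sums involve disjoint non-empty sets of lengths.

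Suppose that the second copy has a branch vertex $w$ which is not a branch vertex of the first. The distance from $w$ to another branch vertex $w'$ of the second copy takes one of boundedly many values. This distance does not involve the length above the first fork. If it were a linear combination of the $k-2$ sums, the path from $w$ to $w'$ would be a union of paths between branch vertices of the first copy, and $w$ would be one of those vertices. So there are $k-1$ independent equations for at most $b-1$ lengths.

Otherwise the copies have the same branch vertices and differ in a leg vertex. Then some fork has at least three children, and there are $k-2$ independent equations for at most $b-2$ lengths.

In both cases there are $O(H^{b-k})$ choices of $U$. The expectation is therefore $O(n^{-k/2}\log^kn)=o(1/N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
Let $\mathcal A$ be the set of small good trees with no good proper fringe subtree, and let $p=P(\tau'\in\mathcal A)$. On small trees, $Z-Z_2\le1_{\mathcal A}\le Z$. So $Np\to\lambda I_k(x)$ by Lemmas~\ref{first} and~\ref{second}.

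For large $n$, whether a tree is good and whether it is small depend only on generations $0,\dots,H+1$, and $H+1\le H_0$. By \eqref{local} and Lemma~\ref{first}, whp all good fringe subtrees of $\tau'_N$ are small. On this event, $\tau'_N$ has a good fringe subtree if and only if the number $X$ of its fringe subtrees in $\mathcal A$ is positive.

The fringe subtrees counted by $X$ are disjoint, and we compute factorial moments in the usual way (compare \cite{CaD,KV}). Contract $i$ of them to marked childless vertices and use the cycle lemma. Write $S'$ for the random walk with step law $\mu'$, $(\cdot)_i$ for the falling factorial, and $m=|t_1|+\dots+|t_i|$. Then
\[
E(X)_i=\sum_{t_1,\dots,t_i\in\mathcal A}N\,(N-m+i-1)_{i-1}\,\frac{P(S'_{N-m}=N-m+i-1)}{P(S'_N=N-1)}\prod_{l=1}^iP(\tau'=t_l).
\]
In each non-zero term, $m\le iH^2=o(N)$, and $m-i$ is divisible by the span of $\mu'$. By the local limit theorem the ratio of probabilities tends to one uniformly. Hence $E(X)_i\to(\lambda I_k(x))^i$, and $X$ converges in law to a Poisson variable with mean $\lambda I_k(x)$. This proves \eqref{aim2} and \eqref{aim}.

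Finally, remove the conditioning. Proposition~\ref{few}(a), applied to $k-1$, gives $M_k\ge\ell_{k-1}(\tau_n)-o_P(\sqrt n)$. For all but countably many $x$, almost surely either $x<\ell_{k-1}(\mathcal T)$ or $x$ is a continuity point of $I_k$ above $\ell_{k-1}(\mathcal T)$. For such $x$, \eqref{aim} and dominated convergence yield $P(M_k\le x\sqrt n)\to P(W_{k,\lambda}\le x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADJ} L. Addario-Berry, L. Devroye and S. Janson, Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees, \emph{Ann. Probab.} 41 (2013), 1072--1087.

\bibitem{Al} D. Aldous, The continuum random tree III, \emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem{AABDK} O. Angel, C. Atamanchuk, A. Brandenberger, S. Donderwinkel and R. Khanfir, The largest common subtree of two random trees, arXiv:2601.00119.

\bibitem{CaD} X. S. Cai and L. Devroye, A study of large fringe and non-fringe subtrees in conditional Galton--Watson trees, arXiv:1602.03850.

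\bibitem{CD} S. Chatterjee and P. Diaconis, Isomorphisms between random graphs, arXiv:2108.04323.

\bibitem{DHS} L. Devroye, C. Holmgren and H. Sulzbach, Heavy subtrees of Galton--Watson trees with an application to Apollonian networks, \emph{Electron. J. Probab.} 24 (2019).

\bibitem{J1} S. Janson, Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation, \emph{Probab. Surv.} 9 (2012), 103--252.

\bibitem{J2} S. Janson, Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton--Watson trees, \emph{Random Structures Algorithms} 48 (2016), 57--101.

\bibitem{KNS} H. Kesten, P. Ney and F. Spitzer, The Galton--Watson process with mean one and finite variance, \emph{Theory Probab. Appl.} 11 (1966), 513--540.

\bibitem{KV} I. Kortchemski and L. Vetter, Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson approximation and declumping, arXiv:2607.22291.

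\bibitem{LG} J.-F. Le Gall, Random trees and applications, \emph{Probab. Surv.} 2 (2005), 245--311.

\bibitem{Ne} J. Neveu, Erasing a branching tree, \emph{Adv. in Appl. Probab.}, suppl. (1986), 101--108.

\bibitem{SWZ} E. Surya, L. Warnke and E. Zhu, Isomorphisms between dense random graphs, arXiv:2305.04850.

\end{thebibliography}

\end{document}
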